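\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Sections of polar foliations of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-flat irreducible factors of the sections of polar foliations of arbitrary Riemannian symmetric spaces. Each of them is a boundary component, or a totally real subspace of a boundary component of rank one. The result is local and holds in every codimension. In non-negative curvature it removes the completeness assumption from theorems of Lytchak and Wiesendorf. In non-compact type it is new even for polar actions.
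\end{abstract}

\maketitle

\section{Introduction}

For irreducible spaces our main result takes the following form.

\begin{thm}\label{irred}
Let $M$ be a simply connected irreducible symmetric space, and let $\mathcal F$ be a polar foliation of any codimension, defined on a connected open subset of $M$.
\begin{enumerate}
\item If $M$ is compact, then $\mathcal F$ is hyperpolar, or its leaves are points, or $M$ has rank one and the sections are totally real.
\item If $M$ is of non-compact type, then every non-flat irreducible factor of a section is a boundary component of $M$, or a totally real subspace of a boundary component of rank one.
\end{enumerate}
\end{thm}

For foliations defined on all of $M$, part (1) is due to Lytchak \cite{Lyt} in codimension at least three and to Wiesendorf \cite{Wie} in codimension two. What is new here is that two further hypotheses, completeness and the sign of the curvature, can be dropped. Part (2) says, for instance, that a section in $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$ is a product of a flat and of spaces $\mathrm{SL}_m(\R)/\mathrm{SO}(m)$, each embedded as a diagonal block.

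Let us explain the terms. A singular Riemannian foliation of an open subset of $M$ is \emph{polar} if the horizontal distribution on its regular part is integrable. The integral manifolds extend to complete totally geodesic submanifolds of $M$, the \emph{sections}. The foliation is \emph{hyperpolar} if the sections are flat. By a \emph{boundary component} we always mean an irreducible one. This is a non-flat irreducible de Rham factor of $M$, or of the parallel set of a geodesic which lies in the factor of non-compact type. Thus a space of compact type has no boundary components other than its own factors. The \emph{totally real} subspaces of a space of rank one are the standard subspaces $\mathbb S^k\subset\mathbb S^n$, $\R P^k\subset\mathbb FP^n$ and $\R H^k\subset\mathbb FH^n$, where $\mathbb F=\R,\C,\mathbb H,\mathbb O$.

In compact type the subject began with polar actions. They were studied in rank one by Podest\`a and Thorbergsson \cite{PT}. On irreducible spaces of higher rank, non-trivial polar actions were shown to be hyperpolar in \cite{Kol} and \cite{KL}. Lytchak treated inhomogeneous foliations by means of dual foliations and spherical buildings. Together with Wiesendorf's theorem, his results decompose every polar foliation of a compact simply connected symmetric space into a trivial factor, a hyperpolar factor and foliations of spaces of rank one. See \cite{DMR} for the present state of the classification in rank one.

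Much less is known in non-compact type. Every boundary component is the section of a polar action \cite{BDT}. More generally, a polar action on a boundary component has a \emph{canonical extension} to $M$ with the same section \cite{Dom}. Sections of polar actions have been determined in rank one (\cite{DDK}, \cite{DL2}), and homogeneous polar foliations of codimension two without singular leaves were classified in \cite{DL1}. In \cite{DL2}, the lack of any known restriction on the sections is named as the main difficulty in higher codimension.

Our arguments need only a small piece of a single leaf. We call a submanifold $L\subset M$ \emph{polar} if its normal bundle is flat and each of its normal spaces is tangent to a totally geodesic submanifold, again called a section. Regular leaves of polar foliations are polar submanifolds. The general result is:

\begin{thm}\label{main}
Let $L$ be a polar submanifold of a simply connected symmetric space $M$, and let $\Sigma$ be a non-flat irreducible factor of a section of $L$. Then there is a boundary component $C\supset\Sigma$ such that either $\Sigma=C$, or $C$ has rank one and $\Sigma$ is totally real in $C$.
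\end{thm}

The list cannot be shortened. A totally real subspace of a space $C$ of rank one is a section for a block diagonal subgroup of the isometry group, or for $\mathrm{Spin}(8)$ if $C$ is a Cayley plane. The space $C$ itself is a section for the trivial group. By canonical extension, every $\Sigma$ allowed by Theorem \ref{main} is therefore the section of a polar action on $M$.

In non-negative curvature we obtain a local form of the decomposition theorem of \cite{Lyt} and \cite{Wie}.

\begin{thm}\label{split}
Let $L$ be a connected polar submanifold of a simply connected non-negatively curved symmetric space $M$. Then $M=M_0\times M_1\times\dots\times M_l$, and $L$ is locally a product of polar submanifolds $L_i\subset M_i$ with the following properties. The sections of $L_0$ are flat. For $i\geq1$, either $L_i$ is a point, or $M_i$ has rank one and the sections of $L_i$ are totally real of dimension at least two. In the latter case, $L_i$ has codimension two if $M_i$ is the Cayley plane, and the Hopf preimage of $L_i$ is polar in the round sphere if $M_i$ is a complex or quaternionic projective space.
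\end{thm}

Isoparametric submanifolds in the sense of Heintze, Liu and Olmos \cite{HLO} are polar by definition. Hence:

\begin{cor}
In an irreducible symmetric space of compact type and rank at least two, every isoparametric submanifold of positive dimension, complete or not, has flat sections.
\end{cor}

The proof uses no buildings and no case by case analysis. Let $\fs$ be the Lie algebra of transvections of $\Sigma$. Moving $\Sigma$ along $L$ produces a large space $E$ of Killing fields with $[\fs,E]\perp E$. For actions, this is the polarity criterion of \cite{Gor} and \cite{BDT}. We study $E$ through the eigenspaces of a transvection $v\in\fs$. In compact type, linear algebra alone yields the theorem. Two of the intermediate conclusions were known for complete foliations, where they come from the periodicity of horizontal geodesics: the integrality of the eigenvalues \cite[Lemma 4.2]{LR}, and, in codimension two, the independence of the kernel of the Jacobi operator of the horizontal direction \cite[Proposition 4.1]{Wie}. In non-compact type, distinct horizontal geodesics can be asymptotic. We show that the set of their endpoints at infinity is a submanifold with a very rigid structure. This provides a nilpotent subalgebra normalized by $\fs$, and a theorem of Borel and Tits then provides the boundary component.

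In non-compact type our results fall short of a description of the leaves. If the sections are irreducible and of non-constant curvature, we do show that the leaves are locally orbits inside a parabolic group (Proposition \ref{leaves}). For real hyperbolic sections we leave open whether every polar foliation defined on all of $M$ is a canonical extension from rank one.

Section \ref{prelim} fixes the notation, and Section \ref{moving} constructs the space $E$. Section \ref{compact} settles the compact type and proves Theorem \ref{split}. In Section \ref{leading} we find an $\fs$-invariant part of $E$ in non-compact type. Section \ref{infinity} studies the endpoints of horizontal geodesics, and Section \ref{boundary} completes the proof of Theorems \ref{irred} and \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Symmetric spaces}
We refer to \cite{Hel} and \cite{Ebe} for the standard facts used below. Let $M$ be a simply connected symmetric space with base point $o$. Let $G$ be the group generated by the transvections, $K$ the stabilizer of $o$, and $\fg=\fk\oplus\fp$ the decomposition defined by the involution $\theta$. We identify $\fp$ with $T_oM$.

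The algebra $\fg$ is the sum of an abelian ideal and of semisimple ideals $\fg^+$ and $\fg^-$, belonging to the factors of compact and of non-compact type. The metric on $\fp$ extends to a non-degenerate symmetric form $B$ on $\fg$, invariant under $G$ and $\theta$. It is positive definite on $\fg^+$. On each simple ideal of $\fg^-$ it is a positive multiple of the Killing form, so $-B(\cdot,\theta\,\cdot)$ is positive definite on $\fg^-$. Orthogonality always refers to $B$. A subspace on which $B$ vanishes is called \emph{isotropic}.

A Lie triple system in $\fp$ is the sum of a flat one and of non-flat irreducible ones. A non-flat irreducible summand $\fm$ lies in $\fg^+$ or in $\fg^-$, according to its type. Since $B$ is definite on $\fk\cap\fg^\pm$, the identity $B(X,[x,y])=B([X,x],y)$ shows that $\fm$ commutes with all other summands, and that $[\fm,\fm]$ acts faithfully on $\fm$. Thus $\fs=\fm\oplus[\fm,\fm]$ is semisimple and depends only on the abstract triple system $\fm$.

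A space of rank one has the positive roots $\beta$, or $\beta$ and $2\beta$. A totally geodesic subspace of constant curvature and of dimension at least two is totally real if and only if its positive root is $\beta$. In the Cayley planes such a subspace has dimension two \cite{Wolf}.

\subsection{Polar submanifolds}
The normal spaces of a regular leaf of a polar foliation are Lie triple systems. The basic horizontal fields are parallel in its normal bundle. Hence such a leaf is a polar submanifold.

Let $L$ be any polar submanifold, and let $x,y,z$ be parallel normal fields. Then $R(x,y)z$ is a normal field. Since $\nabla R=0$, its derivative along $L$ is a sum of curvature terms with one tangent and two normal arguments. Such terms are tangent, because the normal spaces are Lie triple systems. Therefore \emph{normal parallel transport is an isomorphism of Lie triple systems}.

\subsection{Parabolic subalgebras}\label{parabolic}
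Let $M$ be of non-compact type and let $\fq\subset\fg$ be a parabolic subalgebra; we allow $\fq=\fg$. Its nilradical is $\fn=\fq^\perp$. We have $\fg=\theta\fn\oplus\fl\oplus\fn$, where
$$\fl=\fq\cap\theta\fq=(\fn+\theta\fn)^\perp$$
is the centralizer of some $c\in\fp$. For every $c\in\fp$, the centralizer of $c$ in $\fp$ is tangent to the parallel set of the geodesic in direction $c$, or to $M$ if $c=0$. So its non-flat irreducible summands are tangent to boundary components.

We will use the following three results.
\begin{enumerate}
\item[(a)] A semisimple subalgebra of $\fg$ is invariant under some Cartan involution \cite{Mos}. In particular, it is not isotropic unless it is zero.
\item[(b)] If $\mathfrak r$ is the radical of a Lie algebra $\fh$, then $[\fh,\mathfrak r]$ acts by nilpotent operators in every finite-dimensional representation of $\fh$ \cite[I.5.3]{Bou}.
\item[(c)] If a subalgebra $\fu\subset\fg$ consists of nilpotent elements, then some parabolic subalgebra contains the normalizer of $\fu$ and has $\fu$ in its nilradical \cite{BT}.
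\end{enumerate}

\section{Moving the section}\label{moving}

From now on $L$ is a polar submanifold through $o$, and $\fm$ is a non-flat irreducible summand of $\nu_oL$. We put $\Sigma=\exp_o(\fm)$ and $\fs=\fm\oplus[\fm,\fm]$. Let $\fz$ be the centralizer of $\fs$ in $\fg$, and let $W$ be the orthogonal complement of $\fs\oplus\fz$. Then
$$\fg=\fs\oplus\fz\oplus W$$
is invariant under $\theta$, $\fs$ and $\fz$. The $\fs$-module $W$ has no non-zero fixed vectors, so $[\fs,W']=W'$ for every submodule $W'\subset W$. The connected subgroups with Lie algebras $\fs$ and $\fz$ are denoted by $S$ and $Z$.

We call a subspace $E\subset W$ \emph{admissible} if
\begin{equation}\label{adm}
\dim E=\dim(W\cap\fp)\qquad\text{and}\qquad B([\fs,E],E)=0 .
\end{equation}
For $x\in\fm$, let $\tilde x$ be the parallel normal field near $o$ which extends $x$.

\begin{lem}\label{frame}
Near $o$ there is a smooth map $\phi:L\to G$ with $\phi(o)=1$ and $\phi(p)o=p$, such that the differential of $\phi(p)$ sends $x$ to $\tilde x(p)$ for all $x\in\fm$.
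\end{lem}

\begin{proof}
Choose a smooth map $\phi_1$ with $\phi_1(o)=1$ and $\phi_1(p)o=p$. The maps $x\mapsto\phi_1(p)^{-1}\tilde x(p)$ are embeddings of Lie triple systems. They extend to homomorphisms $\psi_p:\fs\to\fg$ which commute with $\theta$ and depend smoothly on $p$.

By Whitehead's lemma every cocycle $\fs\to\fg$ has the form $s\mapsto[X,s]$. If it commutes with $\theta$, we may take $X\in\fk$. By the implicit function theorem, the $K$-orbit of the inclusion $\psi_o$ is therefore open in the set of homomorphisms commuting with $\theta$ (cf.\ \cite{NR}). Hence $\psi_p=\Ad(k(p))|_{\fs}$ for a smooth map $k$ to $K$ with $k(o)=1$. Put $\phi=\phi_1k$.
\end{proof}

\begin{prop}\label{Ep}
The form $\omega=\phi^{-1}d\phi$ takes values in $\fz\oplus W$. The projection $E(p)$ of $\omega(T_pL)$ to $W$ is admissible, and $E(p)\cap\fk=0$.
\end{prop}

\begin{proof}
For $w\in T_pL$ and $x\in\fm$, the components of $\omega(w)$ satisfy
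$$\omega_\fp(w)=\phi(p)^{-1}w,\qquad [\omega_\fk(w),x]=\phi(p)^{-1}\nabla_w\tilde x .$$
Both vectors lie in $\phi(p)^{-1}T_pL$, which is orthogonal to $\fm$. Hence $\omega(w)$ is orthogonal to $\fm$ and to $[\fm,\fm]$. The Maurer--Cartan equation $d\omega(w,w')=-[\omega(w),\omega(w')]$ shows that $[\omega(w),\omega(w')]$ is orthogonal to $\fs$ as well. This means $B([\fs,E(p)],E(p))=0$.

The triple system $\phi(p)^{-1}\nu_pL$ has $\fm$ as a summand, so it lies in $\fm\oplus\fz$. Thus $W\cap\fp\subset\phi(p)^{-1}T_pL$, and $E(p)$ projects onto $W\cap\fp$. If $X\in E(p)\cap\fk$, then $[\fm,X]\subset W\cap\fp$ is orthogonal to $E(p)$, hence zero. So $X\in\fz\cap W=0$, and the projection is bijective.
\end{proof}

Both $\fs$ and $W$ lie in one of the ideals $\fg^\pm$, and the other ideals lie in $\fz$. After projecting $\phi$ to the corresponding factor of $G$, we may assume that $M$ is of compact or of non-compact type.

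The left translate of the image of the differential of $(p,s,z)\mapsto\phi(p)sz$, defined on $L\times S\times Z$, is $\fs\oplus\fz\oplus\Ad((sz)^{-1})E(p)$. So this map has constant rank. Restricting it to a neighborhood of $(o,1,1)$, we obtain:

\begin{cor}\label{P}
There is a submanifold $P\subset G$ through $1$ such that
$$g^{-1}T_gP=\fs\oplus\fz\oplus E_g\qquad\text{for all } g\in P,$$
with $E_g$ admissible. For $h\in SZ$ close to $1$ we have $gh\in P$ and $E_{gh}=\Ad(h^{-1})E_g$.
\end{cor}

\section{Weights and product decomposition}\label{compact}

\subsection{Weights}
In this subsection $M$ is of non-compact type, so $\fs$ is simple. Choose a maximal abelian subspace $\fa\subset\fm$, and $v\in\fa$ on which distinct weights of $\fa$ in $\fg$ take distinct values. We order the weights by their values on $v$. For a subspace $V$ invariant under $\ad v$ we write $V_\lambda$, $V_{>0}$, $V_{\leq\lambda}$, etc., for the corresponding sums of weight spaces. The form $B$ pairs $W_\lambda$ with $W_{-\lambda}$, and $\theta$ interchanges these spaces. Hence, for every $\theta$-invariant submodule $W'\subset W$,
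\begin{equation}\label{count}
\dim(W'\cap\fp)=\dim W'_{>0}+\dim(W'_0\cap\fp).
\end{equation}

If $\beta$ is a root of $\fs$ and $0\neq f\in\fs_{-\beta}$, then $f$, $\theta f$ and $[f,\theta f]\in\fa$ span a copy of $\mathfrak{sl}_2(\R)$. So $\ad f$ is injective on $W_\lambda$ if $\langle\lambda,\beta\rangle>0$, and a vector in $W_0$ killed by $f$ is killed by $\theta f$. Since $\fs_{>0}$ and $\fs_{<0}$ generate $\fs$, no non-zero vector in $W_0$ commutes with all of $\fs_{>0}$, or with all of $\fs_{<0}$.

\begin{lem}\label{onto}
Let $W'\subset W$ be a $\theta$-invariant submodule. Let $E'$ be a complex subspace of $W'\otimes\C$ of dimension $\dim(W'\cap\fp)$, with $B([\fs,E'],E')=0$. Assume that $E'$ projects onto $W'_{>0}\otimes\C$. Then:
\begin{enumerate}
\item $W'_0\subset\fk$.
\item Every non-zero submodule of $W'$ meets $W'_0$ non-trivially.
\item If $W'\neq0$, then $\fs$ has only one positive root $\alpha$, that is, $\Sigma$ has constant curvature. All weights of $W'$ are integer multiples of $\alpha$.
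\end{enumerate}
\end{lem}

\begin{proof}
We omit the complexifications from the notation. By \eqref{count}, the space $E'\cap W'_{\leq0}$ has dimension $\dim(W'_0\cap\fp)$. Let $X$ be one of its elements, and let $s\in\R v\oplus\fs_{<0}$. Then $[s,X]$ lies in $W'_{<0}$ and is orthogonal to $E'+W'_{\leq0}=W'$, so it vanishes. Thus $X$ lies in $W_0$ and commutes with $\fs_{<0}$. Hence $X=0$, which proves (1).

Let $\lambda,\mu>0$, $x\in W'_\lambda$, $y\in W'_\mu$ and $f\in\fs_{-\lambda-\mu}$. Choose $X,Y\in E'$ with $X-x,\,Y-y\in W'_{\leq0}$. Comparing weights gives $B([f,x],y)=B([f,X],Y)=0$. Therefore
\begin{equation}\label{nojump}
[\fs_{-\lambda-\mu},W'_\lambda]=0\qquad\text{for all }\lambda,\mu>0 .
\end{equation}

A non-zero submodule $W''\subset W'$ has a smallest positive weight $\alpha$. Since $\alpha(v)>0$, there is a positive root $\beta$ with $\langle\alpha,\beta\rangle>0$. For every such $\beta$, the difference $\alpha-\beta$ is a weight of $W''$. It is not positive by minimality, and not negative by \eqref{nojump}. So $\beta=\alpha$, and (2) follows.

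We have also seen that $\alpha$ is a root, and that no other positive root has positive scalar product with $\alpha$. If a positive root $\gamma$ had $\langle\gamma,\alpha\rangle<0$, its image under the reflection in $\alpha$ would be such a root. So all other positive roots are orthogonal to $\alpha$, and by irreducibility there are none. Finally, if $\lambda$ is a positive weight of $W'$, then $\lambda-\alpha$ is a weight, which is non-negative by \eqref{nojump}. Hence $\lambda\in\mathbb N\alpha$.
\end{proof}

\subsection{The compact type}
The following is Theorem \ref{main} for factors $\Sigma$ of compact type.

\begin{prop}\label{cpt}
If $\Sigma$ is of compact type, then $\fm\oplus(W\cap\fp)$ is tangent to an irreducible factor $C$ of $M$. Either $C=\Sigma$, or $C$ has rank one and $\Sigma$ is totally real in $C$.
\end{prop}

\begin{proof}
We apply the preceding subsection to the dual algebra $\fk\oplus i\fp$, with the form $-B$. Its complexification is that of $\fg$, and now $v\in i\fm$. Let $E'$ be the complexification of $E(o)$. Complex conjugation with respect to $\fg$ preserves $E'$ and interchanges the weight spaces of $\lambda$ and $-\lambda$. For $X=\sum X_\lambda\in E'$, \eqref{adm} gives
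$$0=B([v,X],\overline X)=\sum\lambda(v)\,|X_\lambda|^2 .$$
So an element of $E'$ without components of positive weight has weight zero. Since $E(o)\cap\fk=0$, such elements form a space of dimension at most $\dim(W_0\cap\fp)$. By \eqref{count}, $E'$ projects onto $W_{>0}\otimes\C$. Thus Lemma \ref{onto} applies with $W'=W$.

For $z\in\fz\cap\fp$, the endomorphism $\ad z$ of the module $W$ maps $W_0$ into the intersection of $W_0$ with the $(-1)$-eigenspace of $\theta$, which is zero. By Lemma \ref{onto}(2), it vanishes. Hence $\fp$ is the orthogonal sum of the commuting subspaces $\fm\oplus(W\cap\fp)$ and $\fz\cap\fp$. They define a product decomposition of $M$; let $C$ be the first factor.

If $W=0$, then $C=\Sigma$. Otherwise $\Sigma$ has constant curvature, and the centralizer of $iv$ in $T_oC$ is a line, by Lemma \ref{onto}(1). So $C$ has rank one. Its roots are integer multiples of the root of $\Sigma$, which means that $\Sigma$ is totally real.
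\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\fm_1,\dots,\fm_l$ be the non-flat irreducible summands of $\nu_oL$, and let $M_1,\dots,M_l$ be the factors given by Proposition \ref{cpt}. The centralizer of $\fm_i$ in $\fp$ is the orthogonal complement of $T_oM_i$, and it contains all other summands of $\nu_oL$. So the $M_i$ are distinct, and the flat summand is tangent to the product $M_0$ of the remaining factors.

The summands are parallel along $L$, and $M$ has only finitely many non-flat irreducible factors. Hence the decomposition of $M$ does not depend on the point of $L$. All normal spaces, and thus all tangent spaces of $L$, are the sums of their intersections with the $TM_i$. The projections $L\to M_i$ therefore have constant rank, and $L$ is locally the product of their images $L_i$. These are polar and have the stated sections.

It remains to consider a Hopf fibration $\mathbb S^n\to M_i$. Let $x,y$ be parallel normal fields of $L_i$, with horizontal lifts $\hat x,\hat y$. Then $\langle\nabla_X\hat x,\hat y\rangle$ vanishes for horizontal $X$ tangent to the preimage of $L_i$. For vertical $X$ it is a multiple of $\langle Jx,y\rangle$, where $J$ is one of the complex structures of the tangent space of $M_i$. This vanishes since the sections are totally real. So the preimage has flat normal bundle, and hence it is polar.
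\end{proof}

\section{Leading terms}\label{leading}

For the rest of the paper $M$ is of non-compact type. The finitely many functions $g\mapsto\dim(E_g\cap W_{\leq\lambda})$ are upper semicontinuous on $P$. So they are locally constant on an open dense subset. We replace $P$ by a small neighborhood of a point $g_0$ of this subset and translate it from the left by $g_0^{-1}$. Corollary \ref{P} remains valid, and now \emph{all these dimensions are constant on $P$}. We drop the index $g$ when no confusion can arise.

\subsection{The graded space}
Let $\hat E_\lambda\subset W_\lambda$ consist of the components of weight $\lambda$ of the elements of $E\cap W_{\leq\lambda}$, and put $\hat E=\bigoplus\hat E_\lambda$. Taking leading terms in \eqref{adm} shows that $\hat E$ is admissible.

\begin{lem}\label{graded}
There are an isotropic submodule $\hat U\subset W$ and a $\theta$-invariant submodule $W'$, orthogonal to $\hat U$, such that
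$$W=\hat U\oplus\theta\hat U\oplus W',\qquad\hat E=\hat U\oplus W'_{>0}.$$
The module $W'$ satisfies the conclusions of Lemma \ref{onto}.
\end{lem}

\begin{proof}
Let $X\in E_g\cap W_{\leq\lambda}$ and $e\in\fs_\mu$ with $\mu>0$. As the dimensions are constant, $X$ extends to a smooth curve $X(t)\in E_{g\exp te}\cap W_{\leq\lambda}$. Then $\Ad(\exp te)X(t)\in E_g$, so $[e,X]+X'(0)\in E_g$. The component of weight $\lambda+\mu$ of this vector is $[e,X_\lambda]$. Thus $\hat E$ is invariant under $\fs_{>0}$.

For $x\in\hat E_0\cap\fk$ and $e\in\fs_{>0}$ we deduce
\begin{equation}\label{definite}
0=B([\theta e,[e,x]],x)=-B([e,x],\theta[e,x]).
\end{equation}
So $x$ commutes with $\fs_{>0}$, and $x=0$. Hence $\dim\hat E_0\leq\dim(W_0\cap\fp)$. Moreover $\hat E_\lambda\perp\hat E_{-\lambda}$ for $\lambda\neq0$, since $B([v,\hat E],\hat E)=0$. Comparing with \eqref{count}, we get
\begin{equation}\label{equal}
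\dim\hat E_0=\dim(W_0\cap\fp),\qquad\hat E_{\lambda}=W_\lambda\cap(\hat E_{-\lambda})^\perp\quad\text{for }\lambda\neq0 .
\end{equation}

By \eqref{adm} and \eqref{equal}, $\hat E_{<0}$ is invariant under $\fs_{\leq0}$. So the submodule $\hat U$ generated by $\hat E_{<0}$ is obtained from it by applying elements of $\fs_{>0}$, and $\hat U\subset\hat E$. As $\hat U=[\fs,\hat U]$, it is orthogonal to $\hat E$. In particular it is isotropic, and $\hat U\cap\theta\hat U=0$.

Let $W'$ be the orthogonal complement of $\hat U\oplus\theta\hat U$ in $W$. Then $\hat U\subset\hat E\subset\hat U\oplus W'$. The space $E'=\hat E\cap W'$ has dimension $\dim(W'\cap\fp)$, and it contains $W'_{>0}$ by \eqref{equal}. So Lemma \ref{onto} applies to its complexification. By part (1) of that lemma and \eqref{count}, $E'=W'_{>0}$.
\end{proof}

\subsection{The invariant part}
If $\Sigma$ does not have constant curvature, we put $W^\flat=W$. If $\Sigma$ is a real hyperbolic space $\R H^k$, we normalize $\alpha(v)=1$ and identify weights with their values on $v$. Then $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$, and all weights of $\fg$ lie in $\frac12\mathbb Z$. In this case we let $W^\flat\subset W$ be the sum of the weight spaces of integer weight.

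In both cases $U:=\hat U\cap W^\flat$ is an isotropic submodule, and
\begin{equation}\label{flat}
W^\flat=U\oplus\theta U\oplus W' .
\end{equation}

\begin{prop}\label{invariant}
We have $U_g\subset E_g$. The space $U_g$ depends smoothly on $g$, and $U_{gs}=U_g$ for $s\in S$ close to $1$. If $\Sigma$ does not have constant curvature, then $U_g=E_g$.
\end{prop}

\begin{proof}
First assume that the curvature is not constant. Then $W'=0$, so $\hat E$ is a submodule and $\ad v$ has trace zero on it. This trace is the largest eigenvalue of $v$ occurring in the Pl\"ucker vector $\xi\in\bigwedge^{\dim E}W$ of $E$. The same holds for $s\xi$, if $s\in S$ is close to $1$. By analyticity, $v$ has no positive eigenvalue on the module spanned by $S\xi$. As $\fs$ is simple, this module is trivial. So $E$ is a submodule, and $E=\hat E=U$. The remaining claims follow from Corollary \ref{P}.

Now let $\Sigma=\R H^k$ and put $N_g=E_g\cap W_0$. The projection of $E$ to $W_{>0}\oplus W_{<0}$ is isotropic for the non-degenerate skew form $B([v,\cdot\,],\cdot\,)$. Hence $\dim N_g\geq\dim(W_0\cap\fp)$. Since $N_g\subset\hat E_0$, \eqref{equal} shows that $N_g=\hat E_0$, which is the zero weight space of $U_g$.

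Take a small $e\neq0$ in $\fs_1$, and write $N=N_g$, $N'=N_{g\exp e}$. We claim that $N'=N$. We have $\Ad(\exp e)N'\subset E_g$. So for $X\in N$, $X'\in N'$ and $f\in\fs_{-1}$,
$$0=B([f,\Ad(\exp e)X'],X)=-B([e,X'],[f,X]).$$
Both $N$ and $N'$ are invariant under $\fs_0=\R v\oplus\mathfrak{so}(k-1)$, and the corresponding connected group is transitive on the lines in $\fs_1$. Hence the identity $B([e,X'],[f,X])=0$ holds for \emph{all} $e\in\fs_1$ and $f\in\fs_{-1}$. It also holds if $X,X'$ both lie in $N$, or both in $N'$, because $U_g$ is isotropic for every $g$.

The form $B([e,\cdot\,],[\theta e,\cdot\,])$ is symmetric on $W_0$, since $[e,\theta e]\in\R v$. So it vanishes on $N+N'$ for all $e\in\fs_1$. As in \eqref{definite}, we obtain $(N+N')\cap\fk=0$. Thus $\dim(N+N')\leq\dim(W_0\cap\fp)=\dim N$, which proves the claim.

Consequently $\Ad(\exp e)N\subset E$ for all small $e\in\fs_1$. The same argument applies to $\fs_{-1}$. Fix non-zero elements $e\in\fs_1$ and $f\in\fs_{-1}$. Then $(\ad e)^jN$ and $(\ad f)^jN$ lie in $E$ for all $j\geq0$. By the representation theory of $\mathfrak{sl}_2$, these are the weight spaces of $U$. So $U\subset E$.

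The space $N_g$ depends smoothly on $g$, and the weight spaces of $U_g$ have constant dimensions. So $U_g$ is smooth. Finally, $U_g$ is the largest submodule of $W^\flat$ contained in $E_g$, since any such submodule is generated by its part in $N_g$. Hence $U_{gs}=U_g$.
\end{proof}

\section{Endpoints of horizontal geodesics}\label{infinity}

\subsection{The conormal spaces}
Let $Q\subset G$ be the parabolic subgroup with Lie algebra $\fg_{\leq0}$. The flag manifold $G/Q$ is an orbit of $G$ in the ideal boundary of $M$. The projection $\pi:P\to G/Q$ assigns to $g$ an endpoint of the geodesic $g\exp(tv)o$.

The map $\pi$ has constant rank, since $\dim(E_g\cap W_{\leq0})$ is constant. After shrinking $P$, its image $Y$ is a submanifold. The form $B$ identifies the cotangent space of $G/Q$ at $gQ$ with $\Ad(g)\fg_{<0}$. The conormal space of $Y$ at $\pi(g)$ is then $\Ad(g)A_g$, where
$$A_g=W_{<0}\cap E_g^\perp .$$
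Therefore
\begin{equation}\label{conormal}
\Ad(g)A_g\ \text{ is constant along the fibers of }\pi .
\end{equation}

Put $D_g=E_g\cap W_{<0}$. By \eqref{adm}, $[v,D_g]\subset A_g$. By \eqref{equal}, $\dim A_g=\dim W_{>0}-\dim\hat E_{>0}=\dim\hat E_{<0}=\dim D_g$. Hence
\begin{equation}\label{AD}
A_g=[v,D_g].
\end{equation}
In particular, the leading terms of the elements of $A_g$ are exactly the homogeneous elements of $\hat U_{<0}$. We have $U_{<0}\subset A_g$, because $U=[\fs,U]$ is orthogonal to $E$. Subtracting leading terms successively, we obtain
\begin{equation}\label{Aflat}
A_g\cap W^\flat=U_{<0}.
\end{equation}

\subsection{A subalgebra}
Let $\fu$ be the subalgebra generated by $U=U_1$, the space $U_g$ at $g=1$.

\begin{prop}\label{subalg}
The submanifold $P$ contains a neighborhood of $1$ in the connected subgroup with Lie algebra $\fu$. In particular, $\fu$ is orthogonal to $U$.
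\end{prop}

\begin{proof}
Fix $g\in P$, and let $X\in U_g$ have weight $\lambda<0$. The vector $gX$ is tangent to a curve $g(t)$ in the fiber of $\pi$. Let $u(t)\in U_{g(t)}$ be a smooth curve of weight $\mu<0$. Differentiating $\Ad(g(t))u(t)$ and using \eqref{conormal} and \eqref{Aflat}, we get
$$u'(0)+[X,u(0)]\in A_g\cap W^\flat\subset U_g .$$
The two summands have different weights, so $u'(0)\in U_g$. Now the derivative of $g\mapsto U_g$ in the direction $gX$ is a homomorphism of $\fs$-modules $U_g\to W/U_g$. It vanishes on the negative weight spaces, which generate $U_g$. So this derivative is zero.

We apply this at the points $gs$ and use $U_{gs}=U_g$. It follows that the derivative at $g$ vanishes in all directions $g\Ad(s)X$, with $X$ as above and $s$ close to $1$. These directions span $gU_g$. Thus $U_g$ is constant along every curve tangent to the distribution $g\mapsto gU_g$.

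Given $X\in U_g$, extend $gX$ to a vector field in this distribution, by projecting $X$ to the nearby spaces $U_{g'}$. Along its integral curve through $g$ the space $U_{g'}$ is constant, so this curve is $g\exp(tX)$. Iterating, we see that $P$ contains $\exp(t_1X_1)\cdots\exp(t_mX_m)$ for any given $X_i\in U$ and all small $t_i$. For suitable $X_i$ these products cover a neighborhood of $1$ in the subgroup generated by $U$. Hence $\fu\subset T_1P=\fs\oplus\fz\oplus E_1$, and this space is orthogonal to $U$.
\end{proof}

\subsection{A quartic identity}
The weights in $\frac12+\mathbb Z$ are not seen by $U$. To control them we use that the fibers of $\pi$ are ruled, much like the fibers of a Gauss map, and that $Y$ contains the ideal circles of the sections.

\begin{prop}\label{quartic}
Let $\Sigma$ be a real hyperbolic space, and let $e\in\fs_1$. Then, at $g=1$,
$$q(x):=B\big((\ad x)^2e,(\ad x)^2e\big)=0\qquad\text{for all }x\in\hat U_{-1/2}.$$
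\end{prop}

\begin{proof}
Choose $u\in A_1$ with $u_{-1/2}=\frac12x$. Let $\mathrm{pr}_g:\fg\to A_g$ be a smooth family of projections. By \eqref{AD}, there is a smooth field $X(g)\in D_g$ with $[X(g),v]=\mathrm{pr}_g(\Ad(g^{-1})u)$. Let $n(t)\in P$ be the integral curve of $g\mapsto gX(g)$ through $1$. It lies in $\exp(\fg_{<0})\subset Q$. So $\Ad(n(t)^{-1})u\in A_{n(t)}$ by \eqref{conormal}, and we obtain
$$\Ad(n(t))v=v+tu .$$

Write $n(t)=\exp\nu(t)$ and solve this equation weight by weight. First, $\nu_{-1/2}=tx$. For $j\geq2$, the vector $\frac j2\nu_{-j/2}-tu_{-j/2}$ is a combination of iterated brackets of $v$ with at least two components $\nu_{-i/2}$, where $i<j$. Brackets involving only $\nu_{-1/2}$ vanish, since $[x,[x,v]]=0$. By induction, $\nu_{-j/2}$ is a polynomial in $t$ of degree at most $j-1$. Consequently, the component of weight $1-\frac j2$ of $\Ad(n(t))e$ is a polynomial of the form
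\begin{equation}\label{poly}
\frac{t^j}{j!}(\ad x)^je+\text{terms of lower degree}.
\end{equation}
Write $\Ad(n(t))e=a+b$ with $a=e+t[x,e]\in\fg_{>0}$ and $b\in\fg_{\leq0}$.

For small $t$, the curve $\tau\mapsto n(t)\exp(\tau e)Q=\exp(\tau(a+b))Q$ lies in $Y$. In the chart $\fg_{>0}\ni y\mapsto\exp(y)Q$ it is given, by the Campbell--Hausdorff formula, by
$$y(\tau)=\tau a-\tfrac12\tau^2[a,b]_{>0}+O(\tau^3).$$
The vector $u$ is conormal to $Y$ at the origin. So for curves in $Y$ through the origin, $B(y''(0),u)$ is a fixed quadratic function of $y'(0)$. Hence $B([a,b],u)$ is a polynomial in $t$ of degree at most two.

On the other hand, \eqref{poly} shows that only $u_{-1/2}$ contributes to the coefficient of $t^3$ in $B([a,b],u)$. This coefficient is
$$\tfrac12B\Big(\tfrac16[e,(\ad x)^3e]+\tfrac12[[x,e],(\ad x)^2e],\,x\Big)=\tfrac12\big(-\tfrac16q(x)+\tfrac12q(x)\big)=\tfrac16q(x).$$
Thus $q(x)=0$.
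\end{proof}

\section{Boundary components}\label{boundary}

We continue to work at $g=1$.

\begin{lem}\label{levi}
There is a parabolic subalgebra $\fq\supset\fs$ whose nilradical $\fn$ contains $\fu$, and such that $\fl=\fq\cap\theta\fq$ satisfies $\fl\cap W^\flat=W'$.
\end{lem}

\begin{proof}
By Proposition \ref{subalg}, the ideal $\fu\cap\fu^\perp$ of $\fu$ contains $U$. So $\fu$ is isotropic. It is solvable by \ref{parabolic}(a), and it is normalized by $\fs$. Thus $\fu$ is the radical of $\fs+\fu$, and it is generated by $U=[\fs,U]$. By \ref{parabolic}(b) it consists of nilpotent elements. By \ref{parabolic}(c) we find $\fq\supset\fs$ with $\fu\subset\fn$.

The nilradical is an isotropic $\fs$-module orthogonal to $\fs$. So it is the sum of its intersections with $\fz$ and $W$. The submodule $\fn\cap W^\flat$ contains $U$ and is isotropic. By \eqref{flat} it is the sum of $U$ and an isotropic submodule of $W'$. But every non-zero submodule of $W'$ meets $W'_0\subset\fk$, where $B$ is definite. Therefore $\fn\cap W^\flat=U$. Since $\fl=(\fn+\theta\fn)^\perp$, the claim follows from \eqref{flat}.
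\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{cpt} we may assume that $\Sigma$ and $M$ are of non-compact type. The algebra $\fl$ of Lemma \ref{levi} contains $\fs$. It is the centralizer of some $c_0\in\fp$, and so $c_0\in\fz\cap\fp$.

If $\Sigma$ does not have constant curvature, then $W^\flat=W$ and $W'=0$. Hence $\fl=\fs\oplus(\fl\cap\fz)$. So $\fm$ is a summand of $\fl\cap\fp$, and $\Sigma$ is a boundary component.

Let now $\Sigma$ be a real hyperbolic space. Choose a maximal abelian subspace $\fc$ of $\fz\cap\fp$ containing $c_0$. Let $\fl'\subset\fl$ be the centralizer of $\fc$ in $\fg$; it is also the centralizer of a generic element $c\in\fc$. We have $\fl'\cap W_0\subset W'_0\subset\fk$, and hence
\begin{equation}\label{zero}
\fl'_0\cap\fp=\R v\oplus\fc .
\end{equation}
So the orthogonal complement of $\fc$ in $\fl'\cap\fp$ is a Lie triple system of rank one which contains $\fm$. It is tangent to a boundary component $C\supset\Sigma$. The roots of $C$ are the non-zero weights of $\fl'$, and $1$ is one of them. Therefore $\Sigma$ is totally real in $C$, unless $\fl'_{-1/2}\neq0$. Assume that $\fl'_{-1/2}\neq 0$.

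Fix $0\neq e\in\fs_1$. The form $\sigma(x,y)=B([e,x],y)$ on $\fg_{-1/2}=W_{-1/2}$ is symplectic, since $\ad e:\fg_{-1/2}\to\fg_{1/2}$ is bijective. By Lemma \ref{graded}, $\Lambda=\hat U_{-1/2}$ is a Lagrangian subspace. By Proposition \ref{quartic}, $q$ vanishes on $\Lambda$.

The group $\Ad(\exp tc)$ is diagonalizable and preserves $\sigma$ and $q$. So $\Ad(\exp tc)\Lambda$ converges, for $t\to\infty$, to a Lagrangian subspace $\Lambda_\infty$ which is invariant under $\ad c$ and on which $q$ vanishes. The kernel $\fl'_{-1/2}$ of $\ad c$ is $\sigma$-orthogonal to the other eigenspaces. Thus $\Lambda_\infty$ meets $\fl'_{-1/2}$ in a Lagrangian subspace of $\fl'_{-1/2}$. We have found $x\in\fl'_{-1/2}$ with $x\neq0$ and $q(x)=0$.

The element $m=(\ad x)^2e\in\fl'_0$ is orthogonal to $\fc$, since $x$ commutes with $\fc$. It is orthogonal to $v$ as well, because $B(m,v)=-\frac12B([x,e],x)=0$. By \eqref{zero}, $m\in\fk$. Hence $q(x)=0$ implies $m=0$.

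On the other hand, $[x,\theta x]$ lies in $\fl'_0\cap\fp$ and is orthogonal to $\fc$, but not to $v$. So $x$ and $\theta x$ generate a copy of $\mathfrak{sl}_2(\R)$ with neutral element $4v$ and lowering element $x$. Since $[4v,e]=4e$, we have $(\ad x)^2e\neq0$. This contradiction finishes the proof.
\end{proof}

Applying Theorems \ref{split} and \ref{main} to the regular leaves, we obtain Theorem \ref{irred}. We conclude with the non-compact counterpart of the alternative that the leaves are points.

\begin{prop}\label{leaves}
Let $M$ be of non-compact type, and let $L$ be a polar submanifold whose section $\Sigma$ at $o$ is irreducible and of non-constant curvature. Then there is a parabolic subalgebra $\fq=\fs\oplus\fh$, with $\fh$ an ideal, such that near $o$ the submanifold $L$ coincides with the orbit of the connected subgroup $H$ with Lie algebra $\fh$.
\end{prop}

\begin{proof}
Consider the original submanifold $P$ of Corollary \ref{P}. By Proposition \ref{invariant}, $E_g$ is a submodule for $g$ in a dense subset, hence for all $g$. So the dimensions of its weight spaces are locally constant, and we may take $g_0=1$ in Section \ref{leading}.

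Let $\fq$ be as in Lemma \ref{levi}, and put $\fh=\fn\oplus(\fl\cap\fz)$. This is an ideal of $\fq$, orthogonal and complementary to $\fs$, and it contains $\fu$. By Proposition \ref{subalg} and the equality $U=E_1$, the multiplication $\exp(\fu)\times S\times Z\to P$ is a submersion near the identity. So we can write $\phi(p)=u(p)s(p)z(p)$, with smooth factors equal to $1$ at $o$. The $\fs$-component of $\phi^{-1}d\phi$ is $s^{-1}ds$. It vanishes by Proposition \ref{Ep}, so $s(p)=1$.

The algebra $\fh\cap\fz=(\fn\cap\fz)\oplus(\fl\cap\fz)$ projects onto $\fz\cap\fp$. Hence $z(p)o\in Ho$, and $p=u(p)z(p)o\in Ho$ for $p$ close to $o$. Since $\fh\perp\fm$, the orbit $Ho$ has dimension at most $\dim M-\dim\Sigma=\dim L$. Thus $L$ and $Ho$ agree near $o$.
\end{proof}

\begin{thebibliography}{DMR26}

\bibitem[BDT10]{BDT} J.~Berndt, J.~C. D\'iaz-Ramos and H.~Tamaru, \emph{Hyperpolar homogeneous foliations on symmetric spaces of noncompact type}, J. Differential Geom. \textbf{86} (2010), 191--235.

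\bibitem[BT71]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem[Bou89]{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[DDK17]{DDK} J.~C. D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez and A.~Kollross, \emph{Polar actions on complex hyperbolic spaces}, Math. Z. \textbf{287} (2017), 1183--1213.

\bibitem[DL25]{DL1} J.~C. D\'iaz-Ramos and J.~M. Lorenzo-Naveiro, \emph{Codimension two polar homogeneous foliations on symmetric spaces of noncompact type}, Adv. Math. \textbf{472} (2025), 110295.

\bibitem[DL26]{DL2} J.~C. D\'iaz-Ramos and J.~M. Lorenzo-Naveiro, \emph{Polar homogeneous foliations on symmetric spaces of rank one}, arXiv:2606.27912.

\bibitem[Dom15]{Dom} M.~Dom\'inguez-V\'azquez, \emph{Canonical extension of submanifolds and foliations in noncompact symmetric spaces}, Int. Math. Res. Not. (2015), 12114--12125.

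\bibitem[DMR26]{DMR} M.~Dom\'inguez-V\'azquez, R.~A.~E. Mendes and M.~Radeschi, \emph{Polar foliations on the Cayley plane}, arXiv:2611.11638.

\bibitem[Ebe96]{Ebe} P.~Eberlein, \emph{Geometry of nonpositively curved manifolds}, University of Chicago Press, 1996.

\bibitem[Gor04]{Gor} C.~Gorodski, \emph{Polar actions on compact symmetric spaces which admit a totally geodesic principal orbit}, Geom. Dedicata \textbf{103} (2004), 193--204.

\bibitem[HLO06]{HLO} E.~Heintze, X.~Liu and C.~Olmos, \emph{Isoparametric submanifolds and a Chevalley-type restriction theorem}, in: Integrable systems, geometry, and topology, Amer. Math. Soc., 2006, 151--190.

\bibitem[Hel78]{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kol07]{Kol} A.~Kollross, \emph{Polar actions on symmetric spaces}, J. Differential Geom. \textbf{77} (2007), 425--482.

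\bibitem[KL13]{KL} A.~Kollross and A.~Lytchak, \emph{Polar actions on symmetric spaces of higher rank}, Bull. Lond. Math. Soc. \textbf{45} (2013), 341--350.

\bibitem[LR22]{LR} X.~Liu and M.~Radeschi, \emph{Polar foliations on symmetric spaces and mean curvature flow}, J. Reine Angew. Math. \textbf{791} (2022), 135--155.

\bibitem[Lyt14]{Lyt} A.~Lytchak, \emph{Polar foliations of symmetric spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1298--1315.

\bibitem[Mos55]{Mos} G.~D. Mostow, \emph{Some new decomposition theorems for semi-simple groups}, Mem. Amer. Math. Soc. \textbf{14} (1955), 31--54.

\bibitem[NR67]{NR} A.~Nijenhuis and R.~W. Richardson, \emph{Deformations of homomorphisms of Lie groups and Lie algebras}, Bull. Amer. Math. Soc. \textbf{73} (1967), 175--179.

\bibitem[PT99]{PT} F.~Podest\`a and G.~Thorbergsson, \emph{Polar actions on rank-one symmetric spaces}, J. Differential Geom. \textbf{53} (1999), 131--175.

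\bibitem[Wie26]{Wie} S.~Wiesendorf, \emph{Hyperpolarity of polar foliations of codimension two}, arXiv:2611.08480.

\bibitem[Wol63]{Wolf} J.~A. Wolf, \emph{Elliptic spaces in Grassmann manifolds}, Illinois J. Math. \textbf{7} (1963), 447--462.

\end{thebibliography}

\end{document}
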